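\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{A short proof of the persistence threshold in river networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A river population drifts, diffuses and reproduces along the branches of a tree. Jin, Peng and Shi proved that the sign of a principal eigenvalue decides whether it dies out or converges to a unique positive steady state. We derive extinction, persistence and uniqueness together from one $L^2$ identity. The proof needs no comparison principle, parabolic strong maximum principle, monotone iteration or invariance principle. It gives convergence in $C^1$ for all bounded nonnegative initial data.
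\end{abstract}

\section{Introduction}

Organisms in a stream are constantly carried away by the current, and their population survives only if growth and dispersal make up for the loss. Speirs and Gurney \cite{SG} described this balance in a single channel by a reaction-diffusion-advection equation. Branching rivers were later modeled as metric trees; see e.g., \cite{Ramirez,SCA}. For a general finite tree, Jin, Peng and Shi \cite[Theorem 3.3]{JPS} showed that the principal eigenvalue $\lambda^*$ of the linearization at zero determines the global dynamics. The population becomes extinct if $\lambda^*\le0$, and it tends to a unique positive steady state if $\lambda^*>0$.

Results of this kind have been reached in three ways. The first uses order. The proof in \cite{JPS} develops strong maximum principles, Hopf lemmas, comparison principles and Schauder estimates on networks. It then applies the Krein--Rutman theorem, iterates upper and lower solutions, proves uniqueness by subhomogeneity, and traps each solution between two monotone ones. An abstract form of the monotone method is given in \cite{AD}. The second way uses the gradient structure \cite{CC}, and was carried out by Marangell and Pelinovsky \cite{MP} for the Fisher--KPP equation without drift on compact graphs. The decay of the energy brings a solution to the set of steady states. Further arguments must then classify these states and keep the solution away from zero.

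The third way, which is closest to ours, measures the distance to the steady state. Ni, Shi and Wang \cite[Theorem 2.4]{NSW} use a weighted logarithmic functional for the logistic equation with Neumann conditions, which requires the solution to be strictly positive. Haraux \cite{Haraux} proved exponential stability of the positive steady state for a Dirichlet problem with convex absorption; see also \cite[Section 5.3.2]{HJ}. The idea that this steady state is itself a principal eigenfunction, and so supplies a nonnegative quadratic form for $L^2$ estimates, belongs to that line of work.

Our aim is a short and complete proof of the theorem of \cite{JPS}. For either sign of $\lambda^*$ we choose a steady state $U$ whose quadratic form is nonnegative. We test the equation for $u-U$ with $u-U$ and with its negative part, and the two computations are identical. The first leaves only $0$ and $U$ as possible limits. The second shows that the deficit $\|(U-u)^+\|$ never increases, which excludes $0$ directly from the initial condition. Thus we never need to know that a time-dependent solution is strictly positive. We also need no separate argument for the critical case $\lambda^*=0$, or for nonexistence or uniqueness of positive steady states.

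This arrangement is the contribution of the paper; the tools are known. The symmetrizing weight is taken from \cite{JPS}, and testing with truncations is Stampacchia's method. The variational constructions of the principal eigenfunction and of a steady state are classical; see e.g., \cite{BK,BO,MP}. No result of \cite{JPS} is assumed. Apart from basic facts on Sobolev spaces and self-adjoint operators, we quote only the textbook existence theorem for evolution equations with a Lipschitz nonlinearity.

Section \ref{model} describes the model. Section \ref{threshold} states the results on the principal eigenvalue and on persistence, and Section \ref{discussion} discusses the scope of the method. Appendix \ref{theory} shows that the model is well posed. The two results are proved in Appendices \ref{proofprop} and \ref{proofthm}.

\section{Model}\label{model}

\subsection{The river network}

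Let $G$ be a finite metric tree with vertices $e_i$ and edges $k_j$. We identify $k_j$ with $[0,l_j]$, oriented downstream. Put $d_{ij}=-1$ if $e_i$ is the end $0$ of $k_j$, $d_{ij}=1$ if it is the end $l_j$, and $d_{ij}=0$ otherwise. The vertices of valency one form the set $E_b$, and the junctions form the set $E_r$.

The restriction of a function $w$ to $k_j$ is $w_j$, a prime denotes differentiation along an edge, and $w^+=\max\{w,0\}$. The spaces $C^1(G)$, $H^1(G)$ and $H^2(G)$ consist of the functions that are continuous on $G$ and have the indicated regularity on each closed edge.

\subsection{The population model}

The density $u$ satisfies
\begin{equation}\label{pde}
\partial_tu_j=D_ju_j''-v_ju_j'+f_j(x,u_j)u_j\quad\text{on each }k_j,\qquad u(\cdot,0)=u^0.
\end{equation}
Here $D_j$ is the diffusion rate, $v_j$ the flow velocity and $f_j$ the per capita growth rate. The vertex conditions are as follows.
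\begin{itemize}
\item At $e_i\in E_b$, lying on the edge $k_j$,
\begin{equation}\label{bc}
\alpha_iu(e_i)+\beta_id_{ij}u_j'(e_i)=0,\qquad \alpha_i,\beta_i\ge0,\quad \alpha_i+\beta_i>0.
\end{equation}
The hostile (Dirichlet) ends form the set $E_0=\{e_i\in E_b:\beta_i=0\}$.
\item At $e_i\in E_r$, with $A_j$ the cross-sectional area of $k_j$,
\begin{equation}\label{kirchhoff}
u\text{ is continuous},\qquad \sum_jd_{ij}A_jD_ju_j'(e_i)=0.
\end{equation}
\end{itemize}
We refer to \eqref{pde}--\eqref{kirchhoff} as {\bf (IBVP)}. Note that $G\setminus E_0$ is connected. We write $f(w)$ for the function $x\mapsto f(x,w(x))$, which may jump at the vertices, and we assume the following throughout.
\begin{enumerate}
\item[{\bf [H1]}] $D_j>0$, $v_j\ge0$ and $A_j>0$ are constants.
\item[{\bf [H2]}] Each $f_j$ is continuous on $[0,l_j]\times[0,\infty)$, and there is $M_0>0$ with $f_j(x,s)\le0$ for $s\ge M_0$. The map $s\mapsto f_j(x,s)s$ is Lipschitz on bounded sets, uniformly in $x$.
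\item[{\bf [H3]}] Each $f_j(x,s)$ is strictly decreasing in $s$.
\end{enumerate}
These are the hypotheses of \cite{JPS}, with the Lipschitz condition required only locally. The word ``decreasing'' there must carry some strictness: for $f\equiv0$ with Neumann ends, $\lambda^*=0$ and every constant is a steady state. Remark \ref{weak} shows that strictness at one point is enough.

\section{The principal eigenvalue and population persistence}\label{threshold}

\subsection{The eigenvalue problem}

As in \cite{JPS}, let $X=\{w\in C^1(G):w\text{ satisfies }\eqref{bc}\}$ and
\[
X^o=\{w\in X:\ w>0\text{ on }G\setminus E_0,\ \ d_{ij}w_j'(e_i)<0\text{ for }e_i\in E_0\cap k_j\}.
\]
Since $G$ is a tree, there is a continuous function $h$ on $G$ with $h_j'=-v_j/D_j$. The weight $\rho_j=A_je^{h_j}$ satisfies
\begin{equation}\label{weight}
\rho_j(D_jw_j''-v_jw_j')=(D_j\rho_jw_j')'.
\end{equation}
Let $d\mu=\rho\,dx$ and $H=L^2(G,\mu)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. On $V=\{w\in H^1(G):w=0\text{ on }E_0\}$ define
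\[
a(w,\varphi)=\int_GDw'\varphi'\,d\mu+\sum_{e_i\in E_b\setminus E_0}\frac{\alpha_i}{\beta_i}\,(D\rho\,w\varphi)(e_i).
\]
The self-adjoint operator $\cA$ of this form is $-Dw''+vw'$ with the conditions \eqref{bc} and \eqref{kirchhoff}; see Lemma \ref{operator}. The next result is proved in Appendix \ref{proofprop}.

\begin{Proposition}\label{eigen}
Let $c$ be continuous on each closed edge, and put $q_c(w)=a(w,w)-\langle cw,w\rangle$. Exactly one eigenvalue $\lambda(c)$ of $-\cA+c$ has a nonnegative eigenfunction. Every such eigenfunction lies in $X^o$, and
\begin{equation}\label{rayleigh}
q_c(w)\ge-\lambda(c)\|w\|^2\qquad\text{for all }w\in V.
\end{equation}
\end{Proposition}

The {\it principal eigenvalue} of {\bf (IBVP)} is $\lambda^*=\lambda(f(\cdot,0))$. We denote a corresponding eigenfunction in $X^o$ by $\psi^*$.

\subsection{Extinction and persistence}

For each nonnegative $u^0\in L^\infty(G)$, {\bf (IBVP)} has a unique global solution $u$ by Lemma \ref{existence}. The following theorem contains \cite[Theorem 3.3]{JPS}, where $u^0\in X$. Its proof is in Appendix \ref{proofthm}.

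\begin{Theorem}\label{main}
Assume {\bf [H1]}--{\bf [H3]}, and let $0\le u^0\in L^\infty(G)$.
\begin{enumerate}
\item[{\rm(i)}] If $\lambda^*\le0$, then $u(t)\to0$ in $C^1(G)$ as $t\to\infty$.
\item[{\rm(ii)}] If $\lambda^*>0$, then {\bf (IBVP)} has exactly one nonzero nonnegative steady state $u^*$. It lies in $X^o$, and $u(t)\to u^*$ in $C^1(G)$ as $t\to\infty$ whenever $u^0\ne0$.
\end{enumerate}
\end{Theorem}

\section{Discussion}\label{discussion}

The two cases of Theorem \ref{main} have the same biological content. The limit $U$, which is $0$ or $u^*$, satisfies $\lambda(f(U))\le0$. This says that a few additional individuals cannot multiply in the environment that $U$ creates. By \eqref{identity} below, this property makes the distance from $u$ to $U$ in $H$ nonincreasing.

The tree structure is used only to define $h$. The proof therefore applies to every finite connected network on which the signed sum of $v_jl_j/D_j$ around each cycle is zero. This includes the graphs without drift considered in \cite{MP}. We do not treat general flows around cycles.

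\begin{appendices}

\section{The parabolic problem on the network}\label{theory}

\subsection{The linear operator}

The norm $(a(w,w)+\|w\|^2)^{1/2}$ on $V$ is equivalent to the $H^1$ norm. Hence every bounded sequence in $V$ has a subsequence that converges weakly in $V$ and uniformly on $G$. Also, $a$ is a closed, densely defined, nonnegative symmetric form, so it defines a nonnegative self-adjoint operator $\cA$ on $H$. By definition, $\cA w=g$ means that $w\in V$ and $a(w,\varphi)=\langle g,\varphi\rangle$ for all $\varphi\in V$.

\begin{Lemma}\label{operator}
We have $\dom\cA=\{w\in H^2(G):w\text{ satisfies }\eqref{bc},\eqref{kirchhoff}\}$ and $\cA w=-Dw''+vw'$. Moreover,
\begin{equation}\label{smoothing}
\|e^{-s\cA}w\|_{C^1(G)}\le Cs^{-3/4}\|w\|,\qquad w\in H,\quad 0<s\le1.
\end{equation}
\end{Lemma}

\begin{proof}
If $\cA w=g$, then \eqref{weight} and test functions supported inside an edge give $w\in H^2(G)$ and $g=-Dw''+vw'$. For any $w\in V\cap H^2(G)$ and $\varphi\in V$, integration by parts gives
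\begin{align*}
a(w,\varphi)-\langle-Dw''+vw',\varphi\rangle
={}&\sum_{e_i\in E_r}(e^h\varphi)(e_i)\sum_jd_{ij}A_jD_jw_j'(e_i)\\
&+\sum_{e_i\in E_b\setminus E_0}\frac{(D\rho\varphi)(e_i)}{\beta_i}\bigl(\alpha_iw+\beta_id_{ij}w_j'\bigr)(e_i).
\end{align*}
The values $\varphi(e_i)$ that occur here are arbitrary. So the right side vanishes for all $\varphi$ exactly when \eqref{bc} and \eqref{kirchhoff} hold.

The formula for $\cA$ and the bound $a(w,w)\le\|\cA w\|\|w\|$ give $\|w\|_{H^2}\le C(\|\cA w\|+\|w\|)$ on $\dom\cA$. By the spectral theorem, $\|e^{-s\cA}\|\le1$ and $\|\cA e^{-s\cA}\|\le1/s$. Now \eqref{smoothing} follows from the interpolation inequality $\|w\|_{C^1}\le C\|w\|_{H^2}^{3/4}\|w\|_{L^2}^{1/4}$ on each edge.
\end{proof}

\subsection{The nonlinear problem}

A {\it solution} of {\bf (IBVP)} is a nonnegative function $u\in C([0,\infty);H)\cap C^1((0,\infty);H)$, bounded on each $G\times[0,T]$, such that $u(0)=u^0$ and
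\[
u(t)\in\dom\cA,\qquad u_t+\cA u=f(u)u\qquad\text{for }t>0.
\]
By Lemma \ref{operator}, this includes the classical solutions of \cite{JPS}.

We quote the following theorem \cite[Sections 3.2--3.3, with $\alpha=0$]{Henry}. {\it Let $\cA$ be nonnegative and self-adjoint on a Hilbert space $H$, let $N:H\to H$ be Lipschitz, and let $u^0\in H$. Then $u_t+\cA u=N(u)$, $u(0)=u^0$, has a unique solution $u\in C([0,\infty);H)\cap C^1((0,\infty);H)$ with $u(t)\in\dom\cA$ for $t>0$. It satisfies the variation of constants formula.}

We also use a chain rule. Let $Ps=\min\{s^+,M\}$ with $M>0$, and let $\theta(s)$ be $s$, $\min\{s,0\}$ or $s-Ps$. Then $\theta$ maps $V$ into $V$. Since $\theta^2/2$ has the Lipschitz derivative $\theta$, every $w\in C^1((0,\infty);H)$ satisfies
\begin{equation}\label{chain}
\frac12\frac{d}{dt}\|\theta(w)\|^2=\langle w_t,\theta(w)\rangle.
\end{equation}

\begin{Lemma}\label{existence}
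If $M\ge M_0$ and $0\le u^0\le M$, then {\bf (IBVP)} has a unique solution, and $0\le u\le M$.
\end{Lemma}

\begin{proof}
Apply the quoted theorem with $N(w)=f(Pw)Pw$, and put $y=u-Pu$. Then $a(u,y)\ge0$, because $u'y'\ge0$ and $uy\ge0$. Also $N(u)y\le0$, because $N(u)=0$ where $u<0$ and $N(u)\le0$ where $u>M$. By \eqref{chain}, $\|y\|$ is nonincreasing. It is zero at $t=0$, so $u=Pu$, and $u$ solves {\bf (IBVP)}. The difference $w$ of two solutions satisfies $\frac{d}{dt}\|w\|^2\le C_T\|w\|^2$ on $(0,T]$ by {\bf [H2]}, so $w=0$.
\end{proof}

\section{Proof of Proposition \ref{eigen}}\label{proofprop}

Let $\varphi\ge0$ be an eigenfunction. On each edge it solves a linear second order ordinary differential equation, so it vanishes on the whole edge if $\varphi_j=\varphi_j'=0$ at one point. Suppose that $\varphi(x)=0$ with $x\notin E_0$. Then $\varphi_j'(x)=0$ on every edge containing $x$. Inside an edge this holds because $x$ is a minimum, and at a boundary vertex it follows from \eqref{bc}. At a junction, the terms of the sum in \eqref{kirchhoff} are all nonpositive, so each is zero. The zero set of $\varphi$ is therefore open and closed in the connected set $G\setminus E_0$, and hence empty. At $e_i\in E_0$, the number $d_{ij}\varphi_j'(e_i)$ is nonpositive, and it is nonzero since $\varphi_j\not\equiv0$. Thus $\varphi\in X^o$.

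A minimizing sequence for $q_c$ on $\{w\in V:\|w\|=1\}$ is bounded in $V$, so the minimum is attained at some $\psi$. Call the minimum $-\lambda(c)$; this gives \eqref{rayleigh}. Since $q_c(|\psi|)=q_c(\psi)$, we may take $\psi\ge0$. The Euler--Lagrange equation is $(-\cA+c)\psi=\lambda(c)\psi$. By the first paragraph, no nonnegative eigenfunction is orthogonal to $\psi$, so every such eigenfunction has the eigenvalue $\lambda(c)$. \qed

\section{Proof of Theorem \ref{main}}\label{proofthm}

{\it Step 1. A steady state.} We find a steady state $U$ with $0\le U\le M_0$ and
\begin{equation}\label{positive}
q(w):=a(w,w)-\langle f(U)w,w\rangle\ge0\qquad\text{for all }w\in V.
\end{equation}
If $\lambda^*\le0$, take $U=0$ and use \eqref{rayleigh}. If $\lambda^*>0$, minimize
\[
J(w)=\frac12a(w,w)-\int_G\int_0^{|w(x)|}f(x,s)s\,ds\,d\mu(x)
\]
over $V$. Replacing $w$ by $\min\{|w|,M_0\}$ does not increase $J$. So there is a minimizing sequence with values in $[0,M_0]$. It is bounded in $V$, and a subsequence converges to a minimizer $U$ with $0\le U\le M_0$. We have $U\ne0$, because
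\[
J(\epsilon\psi^*)=-\tfrac12\epsilon^2\lambda^*\|\psi^*\|^2+o(\epsilon^2)<0\qquad\text{for small }\epsilon>0.
\]
The Euler--Lagrange equation is $\cA U=f(U)U$. Thus $U$ is a steady state, and it is also a nonnegative eigenfunction of $-\cA+f(U)$ with eigenvalue $0$. Proposition \ref{eigen} gives $U\in X^o$ and \eqref{positive}.

\medskip\noindent
{\it Step 2. The identity.} The difference $z=u-U$ satisfies
\[
z_t+\cA z-f(U)z=u\,\bigl(f(u)-f(U)\bigr).
\]
Since $u\ge0$ and $f$ is decreasing, the right side is zero or has the sign opposite to $z$. Let $y=z$ or $y=\min\{z,0\}$. In both cases $a(z,y)=a(y,y)$ and $zy=y^2$. Taking the inner product with $y$ and using \eqref{chain}, we obtain
\begin{equation}\label{identity}
\frac12\frac{d}{dt}\|y\|^2+q(y)+\int_Gu\,|f(u)-f(U)|\,|y|\,d\mu=0.
\end{equation}
By \eqref{positive}, both $\|u(t)-U\|$ and $\|(U-u(t))^+\|$ are nonincreasing on $[0,\infty)$.

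\medskip\noindent
{\it Step 3. The limit.} Take $y=z$. The last two terms of \eqref{identity} are nonnegative, and their sum is integrable over $(0,\infty)$. Hence both tend to zero along some sequence $t_n\to\infty$. Since $q(z(t_n))$ and $\|z(t_n)\|$ are bounded, $z(t_n)$ is bounded in $V$. After passing to a subsequence, $u(t_n)$ converges uniformly to a continuous function $w\ge0$, and
\[
\int_Gw\,|f(w)-f(U)|\,|w-U|\,d\mu=0.
\]
By {\bf [H3]}, $w(x)\in\{0,U(x)\}$ for every $x$. In case (i) this says that $w=0=U$.

In case (ii), $w/U$ is continuous on the connected set $G\setminus E_0$ and takes values in $\{0,1\}$, so $w=0$ or $w=U$. As $u^0\ge0$, $u^0\ne0$ and $U>0$ on $G\setminus E_0$, Step 2 gives
\[
\|(U-w)^+\|\le\|(U-u^0)^+\|<\|U\|.
\]
Hence $w\ne0$, and again $w=U$.

In both cases the nonincreasing function $\|z(t)\|$ tends to zero along $t_n$, and so it tends to zero as $t\to\infty$. In case (ii), choosing any nonzero nonnegative steady state as $u^0$ shows that it equals $U$. This proves the uniqueness of $u^*=U$.

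\medskip\noindent
{\it Step 4. Convergence in $C^1$.} Put $g(t)=f(u(t))u(t)-f(U)U$. Lemma \ref{existence} and {\bf [H2]} give $\|g(t)\|\le L\|z(t)\|$ with $L$ independent of $t$. By variation of constants,
\[
z(t+1)=e^{-\cA}z(t)+\int_0^1e^{-s\cA}g(t+1-s)\,ds.
\]
Since $\|z\|$ is nonincreasing, \eqref{smoothing} yields $\|z(t+1)\|_{C^1(G)}\le C(1+4L)\|z(t)\|\to0$. \qed

\begin{Remark}\label{weak}
The theorem still holds if $f(x,\cdot)$ is nonincreasing for all $x$ and strictly decreasing at one point $x_0$ inside an edge. Strictness was used only to show that $w=0$ or $w=U$ in Step 3. There, weak lower semicontinuity gives $q(w-U)=0$. The zeros of the nonnegative form $q$ make up a linear space containing $U$, so $q(w)=0$; also $q(|w-U|)=0$. Thus $w$ and $|w-U|$ minimize $q$ and lie in the kernel of $\cA-f(U)$. By Proposition \ref{eigen}, each is zero or belongs to $X^o$. Their product vanishes at $x_0$, so one of them is zero.
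\end{Remark}

\end{appendices}

\end{document}
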